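\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\gammabar}{\bar{\gamma}}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Bi-skew braces and a membership test]
      {Bi-Skew Braces and\\ a Membership Test in the Holomorph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20B35, 16T25}

\keywords{bi-skew braces, holomorph, regular subgroups, gamma functions}

\begin{abstract}
  A.~Caranti has shown that a bi-skew brace with additive group $G$
  can be specified in seven equivalent ways, most of which are
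  equations for its gamma function.

  The purpose of this note is to give a shorter proof. Each equation
  says that a certain permutation belongs to the regular subgroup $N$
  attached to the skew brace. Three one-line identities then show that
  they all mean the same thing, namely that the right translations of
  $G$ normalise $N$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two group operations $\cdot$ and $\circ$ on a set $G$ make up a
(right) \emph{skew brace} $(G, \cdot, \circ)$ when
\begin{equation}
  \label{eq:axiom}
  (x y) \circ z = (x \circ z) \, z^{-1} \, (y \circ z),
  \qquad \text{for $x, y, z \in G$.}
\end{equation}
Juxtaposition and inverses refer here to the \emph{additive group}
$G = (G, \cdot)$. L.~Childs~\cite{Childs} introduced the name
\emph{bi-skew brace} for the case in which the axiom survives an
exchange of the two operations.

Skew braces with additive group $G$ are classified by the regular
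subgroups of the holomorph of $G$~\cite[Theorem~4.2]{GV}, and also by
the gamma functions on $G$~\cite[Theorem~2.2]{CCDC}.
A.~Caranti~\cite[Theorem~3.1]{Car} identified the bi-skew braces in
both languages, through a list of seven equivalent conditions. Parts
of this list were taken up again by V.~G.~Bardakov, M.~V.~Neshchadim
and M.~K.~Yadav~\cite{BNY1, BNY2}, and by L.~Stefanello and
S.~Trappeniers~\cite[Theorem~2.6]{ST}. One of the equivalences has a
known proof by symmetry, since a bi-skew brace amounts to two regular
subgroups that normalise each other: see Caranti and
Stefanello~\cite[Section~7]{CS}, or H.~Simpson and
P.~J.~Truman~\cite[Section~2]{SiTr}.

Our aim is to make the rest of the list just as immediate. The
regular subgroup $N$ is the graph of the gamma function, so an
equation prescribing a value of that function is a statement of
membership in $N$. For each of Caranti's equations, the permutation in
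question turns out to be, up to a factor in $N$, the conjugate of an
element of $N$ by a right translation. There is then no need to derive
the equations from one another.

Section~\ref{sec:preliminaries} sets up the standard correspondences,
with proofs. In Section~\ref{sec:main} we prove the whole theorem, for
arbitrary groups, finite or infinite. We then compare the argument
with the earlier ones, and note that it also gives a test on
generators.

\section{Preliminaries}
\label{sec:preliminaries}

The material of this section is well known; we keep to the notation
of~\cite{CCDC, Car}. Maps act on the right, $S(G)$ is the symmetric
group on the set $G$, and $u^{v} = v^{-1} u v$ for elements $u, v$ of
a group.

Let $\rho(y) : x \mapsto x y$ be the right translations of $G$. The
holomorph $\Hol(G)$ is the normaliser of $\rho(G)$ in $S(G)$. Its
elements are written uniquely as $\beta \rho(a)$, where
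$\beta \in \Aut(G)$ and $a$ is the image of $1$, and we have
\begin{equation}
  \label{eq:hol}
  \rho(a)^{\beta} = \rho(a^{\beta}).
\end{equation}

A subgroup $N \le S(G)$ is \emph{regular} if for each $y \in G$ it has
exactly one element $\nu(y)$ taking $1$ to $y$. Setting
$x \circ y = x^{\nu(y)}$ we then get $\nu(x) \nu(y) = \nu(x \circ y)$.
Thus the regular subgroups correspond bijectively to the group
operations $\circ$ on $G$ with identity $1$, the subgroup $N$
consisting of the right translations of $(G, \circ)$. No skew brace is
lost in this way, as~\eqref{eq:axiom} with $x = y = 1$ gives
$1 \circ z = z$.

\begin{lemma}[cf.~{\cite[Theorem~7.4]{CS}}]
  \label{lem:normalise}
  Let $\cdot$ and $\circ$ be group operations on $G$ with the same
  identity, and with right translations $\rho(y)$ and $\nu(y)$
  respectively. Then $(G, \cdot, \circ)$ is a skew brace if and only
  if $\nu(G)$ normalises $\rho(G)$.
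\end{lemma}

\begin{proof}
  Read as an equality of functions of $x$, the axiom is
  $\rho(y) \nu(z) = \nu(z) \rho(z^{-1} (y \circ z))$, that is,
  \begin{equation*}
    \rho(y)^{\nu(z)} = \rho(z^{-1} (y \circ z)).
  \end{equation*}
  Both sides take $z$ to $y \circ z$. As $\rho(G)$ is regular, they
  are equal exactly when the left-hand side lies in $\rho(G)$.
\end{proof}

\begin{definition}
  A function $\gamma : G \to \Aut(G)$ is a \emph{gamma function}
  (GF) if $\gamma(x^{\gamma(y)} y) = \gamma(x) \gamma(y)$ for all
  $x, y \in G$.
\end{definition}

Given any function $\gamma : G \to \Aut(G)$, put
\begin{equation}
  \label{eq:data}
  \nu(y) = \gamma(y) \rho(y),
  \qquad
  N = \Set{ \nu(y) : y \in G },
  \qquad
  x \circ y = x^{\gamma(y)} y.
\end{equation}
Uniqueness of the form $\beta \rho(a)$ yields the \emph{membership
test}
\begin{equation}
  \label{eq:test}
  \beta \rho(a) \in N
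  \iff
  \gamma(a) = \beta,
  \qquad \text{for $\beta \in \Aut(G)$, $a \in G$.}
\end{equation}

\begin{lemma}[cf.~{\cite[Theorem~2.2]{CCDC}}]
  \label{lem:graph}
  Each regular subgroup of $\Hol(G)$ is the set $N$
  of~\eqref{eq:data} for a unique $\gamma$. Such a set is a regular
  subgroup if and only if $\gamma$ is a GF.
\end{lemma}

\begin{proof}
  The sets $N$ are precisely the subsets of $\Hol(G)$ that have, for
  each $y$, exactly one element taking $1$ to $y$. It remains to see
  which of them are subgroups. Since
  $\nu(x) \nu(y) = \gamma(x) \gamma(y) \rho(x^{\gamma(y)} y)$, the
  test~\eqref{eq:test} shows that $N$ is closed under products if and
  only if $\gamma$ is a GF. In that case $\gamma(1) = \gamma(1)^{2}$,
  so $\nu(1) = 1$, and $\nu(y)^{-1} = \nu(x) \in N$ for the solution
  $x$ of $x^{\gamma(y)} y = 1$.
\end{proof}

By the two lemmas, \eqref{eq:data} gives bijections between the GFs on
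$G$, the regular subgroups of $\Hol(G)$, and the skew braces with
additive group $G$.

Lastly, write $\iota(y)$ for the automorphism $x \mapsto y^{-1} x y$,
and set\footnote{In~\cite[Section~2]{Car} this formula is printed with
$\rho$ in place of $\iota$. The proof given there uses $\iota$, as we
do.}
\begin{equation*}
  \gammabar(y) = \gamma(y^{-1}) \iota(y^{-1}).
\end{equation*}
The subgroup $[G, \gammabar(G)]$ of $G$ is generated by the elements
$[x, \beta] = x^{-1} x^{\beta}$, for $x \in G$ and
$\beta \in \gammabar(G)$.

\section{Gamma functions, and membership in a regular subgroup}
\label{sec:main}

\subsection{The seven conditions}

In view of the bijections above, Caranti's equivalence of data is the
following statement. The numbering of the conditions is his.

\begin{theorem}[{\cite[Theorem~3.1]{Car}}]
  \label{thm:main}
  Let $G = (G, \cdot)$ be a group, let $\gamma : G \to \Aut(G)$ be a
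  function, and define $N$ and $\circ$ by~\eqref{eq:data}.

  The following are equivalent, the equations being required for all
  $x, y \in G$.
  \begin{enumerate}
  \item \label{i:bi}
    $(G, \cdot, \circ)$ is a bi-skew brace.
  \item \label{i:norm}
    $N$ is a regular subgroup of $\Hol(G)$, and $\rho(G)$ normalises
    it.
  \item \label{i:anti}
    $\gamma$ is a GF, and $\gamma(x y) = \gamma(y) \gamma(x)$.
  \item \label{i:equiv}
    $\gamma$ is a GF, and
    $\gamma(x^{\gamma(y)}) = \gamma(x)^{\gamma(y)}$.
  \item \label{i:both}
    $\gamma(x y) = \gamma(y) \gamma(x)$ and
    $\gamma(x^{\gamma(y)}) = \gamma(x)^{\gamma(y)}$.
  \item \label{i:sub}
    $\gamma$ is a GF, and $\gamma([G, \gammabar(G)]) = 1$.
  \item \label{i:comm}
    $\gamma$ is a GF, and $\gamma(x^{-1} y^{-1} x^{\gamma(y)} y) = 1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Under~\eqref{i:both} we have
  $\gamma(x^{\gamma(y)} y) = \gamma(y) \gamma(x)^{\gamma(y)} =
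  \gamma(x) \gamma(y)$, so \eqref{i:both} is just \eqref{i:anti}
  and~\eqref{i:equiv} together. Every condition thus requires $\gamma$
  to be a GF, and we assume that it is one.

  Lemma~\ref{lem:normalise}, with the operations exchanged, is the
  equivalence of \eqref{i:bi} and~\eqref{i:norm}.

  From $\nu(y) = \gamma(y) \rho(y)$ and~\eqref{eq:hol} we get
  \begin{alignat}{2}
    \label{eq:A}
    \gamma(y) \gamma(x) \, \rho(x y)
    &= \gamma(y) \nu(x) \rho(y)
    &&= \nu(y) \, \nu(x)^{\rho(y)},
    \\
    \label{eq:B}
    \gamma(x)^{\gamma(y)} \rho(x^{\gamma(y)})
    &= \nu(x)^{\gamma(y)}
    &&= \bigl( \nu(x)^{\nu(y)} \bigr)^{\rho(y^{-1})},
    \\
    \label{eq:C}
    \rho(x^{-1} y^{-1} x^{\gamma(y)} y)
    &= \rho(x)^{-1} \rho(x)^{\nu(y)}
    &&= \bigl( \nu(y)^{-1} \bigr)^{\rho(x)} \nu(y).
  \end{alignat}
  By~\eqref{eq:test}, conditions \eqref{i:anti}, \eqref{i:equiv}
  and~\eqref{i:comm} say, in this order, that the left-hand sides lie
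  in $N$ for all $x, y$. Since $N = \nu(G)$ is a group, in each of the
  three lines the right-hand side lies in $N$ for all $x, y$ exactly
  when $N^{\rho(g)} \le N$ for all $g \in G$. This is~\eqref{i:norm}.

  Finally, the elements
  $x^{-1} y^{-1} x^{\gamma(y)} y = [x, \gammabar(y^{-1})]$ generate
  $[G, \gammabar(G)]$, and by~\eqref{eq:test} the set
  $\Set{ a : \gamma(a) = 1 }$ is the subgroup $\rho^{-1}(N)$ of $G$.
  So \eqref{i:sub} is equivalent to~\eqref{i:comm}.
\end{proof}

\subsection{Earlier proofs}

Several ingredients of the argument are borrowed. The
commutator~\eqref{eq:C}, and the one-line treatments of \eqref{i:both}
and~\eqref{i:sub}, are from~\cite{Car}. The use of symmetry
for~\eqref{i:bi} is in~\cite{CS, SiTr}. The first equality
in~\eqref{eq:B} is the usual rule for conjugating a regular subgroup
by an automorphism~\cite{CDV, CCDC}. What we have not seen elsewhere
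is~\eqref{eq:A}, and the direct identification of \eqref{i:anti}
and~\eqref{i:equiv} with~\eqref{i:norm}.

The proof in~\cite{Car} goes from \eqref{i:bi} to~\eqref{i:equiv} by
expanding $(x \circ y)^{\gamma(z)}$ in two ways, and returns by
verifying that $y \mapsto \gamma(y)^{-1}$ is a GF on $(G, \circ)$. The
symmetry argument of~\cite{CS, SiTr} can replace these two steps, but
it does not touch the equations for $\gamma$. Four separate
calculations are then still left in~\cite{Car}, for the implications
\begin{equation*}
  \eqref{i:equiv} \Rightarrow \eqref{i:anti},
  \qquad
  \eqref{i:anti} \Rightarrow \eqref{i:equiv},
  \qquad
  \eqref{i:anti} \text{ and } \eqref{i:equiv}
  \Rightarrow \eqref{i:comm},
  \qquad
  \eqref{i:comm} \Rightarrow \eqref{i:anti}.
\end{equation*}
All four are dispensed with here. They give way to the two lines
\eqref{eq:A} and~\eqref{eq:B}, which hold for every $\gamma$ and serve
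in both directions at once.

The later treatments we know of concern part of the list. The
equivalence of \eqref{i:bi} and~\eqref{i:anti} is obtained
in~\cite[Proposition~3.11]{BNY2} from a further
criterion~\cite[Proposition~5.2]{BNY1}, which in our notation is
$\gamma(x \circ y) = \gamma(y x)$. Both~\cite[Theorem~2.6]{ST} and
\cite[Lemma~4]{Sylow} rely on Caranti's theorem.

\subsection{Generators}

As \eqref{eq:A} deals with one pair $x, y$ at a time, it gives a
little more than the theorem. For two cyclic groups, a check on
generators of this kind is made in~\cite[Section~5]{SiTr}.

\begin{corollary}
  Let $(G, \cdot, \circ)$ be a skew brace with GF $\gamma$. Suppose
  that $X$ generates $(G, \circ)$ and that $Y$ generates $(G, \cdot)$.

  If $\gamma(x y) = \gamma(y) \gamma(x)$ for $x \in X$ and $y \in Y$,
  then $(G, \cdot, \circ)$ is a bi-skew brace.
\end{corollary}

\begin{proof}
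  Let $y \in Y$. By \eqref{eq:test} and~\eqref{eq:A}, $\rho(y)$
  conjugates the generating set $\nu(X)$ of $N$ into $N$. So
  $N^{\rho(y)} \le N$, and equality holds because both groups are
  regular. Since $\rho(Y)$ generates $\rho(G)$, we obtain
  Theorem~\ref{thm:main}\eqref{i:norm}.
\end{proof}

\end{document}
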